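\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\id}{\mathrm{id}}

\title{Leaf-wise intersection points from one continuation map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Venkatesh's theorem that, in a monotone negative line bundle with non-zero symplectic cohomology, a distinguished circle subbundle carries a leaf-wise intersection point of every compactly supported Hamiltonian. In the absence of such a point, we write down an increasing sequence of Hamiltonians whose periodic orbits all keep their index-corrected action. The energy identity then forces a continuation map to vanish. The same device proves Venkatesh's theorem on Zoll hypersurfaces that contain a Floer-essential Lagrangian.
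\end{abstract}

\tableofcontents

\section{Introduction}

A hypersurface $\Sigma$ in a symplectic manifold is foliated by its characteristics, the trajectories of any Hamiltonian system that has $\Sigma$ as a regular energy level. Moser \cite{moser} asked whether a perturbation must return some point to the characteristic on which it started. Precisely, $p\in\Sigma$ is a \emph{leaf-wise intersection point} of a diffeomorphism $\phi$ if $\phi(p)$ lies on the characteristic through $p$. The leaf-wise intersection points of a Hamiltonian are those of its time-one map.

Moser found such points for perturbations close to the identity. Hofer \cite{hofer} and Ginzburg \cite{ginzburg} traded closeness for a bound on the energy. Albers--Frauenfelder \cite{af} removed all smallness assumptions for hypersurfaces of restricted contact type with non-zero Rabinowitz Floer homology. Venkatesh \cite{v} proved results of this last kind in monotone, non-exact manifolds, and our purpose is to give short proofs of them.

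Let $(M,\omega)$ be a closed symplectic manifold that is monotone, with $c_1^{TM}=c[\omega]$. A complex line bundle $\pp:E\to M$ is \emph{negative}, with negativity constant $k>0$, if $c_1^E=-k[\omega]$. Its total space has a standard symplectic form, recalled in Subsection \ref{sub:bundles}. We normalize the radius $r$ so that $k\pi r^2$ generates the period-one rotation of the fibers (see Remark \ref{rem:radius}).

\begin{theorem}[{\cite[Theorem 1]{v}}]\label{thm:bundle}
Suppose that $c>k$ and $SH^*(E)\neq0$. Then every compactly supported Hamiltonian on $E$ has a leaf-wise intersection point on the circle subbundle $\Sigma$ of radius $\frac{1}{\sqrt{k(c-k)\pi}}$.
\end{theorem}

Symplectic cohomology may be taken over the Novikov field of any ground field. In characteristic zero, Ritter \cite{ritter-fano} showed that $SH^*(E)\neq0$ whenever $M$ is toric and $c>k$.

\begin{corollary}
If $M$ is toric and $c>k$, every compactly supported Hamiltonian on $E$ has a leaf-wise intersection point on $\Sigma$.
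\end{corollary}

\begin{example}
This covers $\mathcal O(-n)\to\CC P^m$ for $1\le n\le m$. The freedom to choose the ground field matters here, since for even $n$ the symplectic cohomology vanishes in characteristic two \cite{ritter}.
\end{example}

The proof in \cite{v} links $SH^*(E)$ to a completed symplectic homology through five comparison maps between iterated limits of action-truncated Floer groups. It then shows, following Albers--Kang \cite{ak1}, that the completed theory vanishes. The proof below needs one continuation map. Its only Floer-theoretic inputs are the definition of $SH^*(E)$, the energy identity, and the basic properties of the Conley--Zehnder index.

The idea is as follows. Let $v$ be a positive smoothing of $|k\pi r^2-\frac1{c-k}|$. Away from $\Sigma$, the time-one map of $v$ is the identity. So if $\phi$ has no leaf-wise intersection point on $\Sigma$, running the flow of $nv$ before $\phi$ creates no new fixed points. It does change the action and the index of each old fixed point, but our choice of radius makes the two changes cancel. On the other hand, $v$ is bounded below by a positive constant, so continuation raises the action by an amount proportional to $n$. For large $n$, the continuation map must be zero.

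Replacing $v$ by a bump function and the continuation map by the closed-open map gives the Lagrangian results of \cite{v}. A contact form is \emph{Zoll} if its Reeb flow is periodic and all orbits have the same minimal period.

\begin{theorem}[{\cite[Theorem 2 and Corollary 2]{v}}]\label{thm:lag}
Let $E$ be a monotone symplectic manifold, closed or convex at infinity, and let $\Sigma\subset E$ be a compact hypersurface of contact type. Suppose that $\Sigma$ contains a closed monotone Lagrangian $L$ with $HF^*(L,\gamma)\neq0$ for some local system $\gamma$. Then every compactly supported Hamiltonian has leaf-wise intersection points on contact-type hypersurfaces arbitrarily close to $\Sigma$. If $\Sigma$ is Zoll, it has one on $\Sigma$ itself.
\end{theorem}

Several ingredients are borrowed. Inserting a Hamiltonian flow that creates no fixed points is the method of Hofer \cite{hofer}, Ginzburg \cite{ginzburg} and G\"urel \cite{gurel}. Running the two flows in separate time intervals follows \cite{af,kang,v}. V-shaped Hamiltonians appear in \cite{cfo,v}, and \cite{v} already compares action with index as the slope changes by an integer. The cancellation itself is the vanishing of Polterovich's mixed action--Maslov invariant \cite{polterovich}, which Entov--Polterovich \cite{ep} used to prove that the special fiber of a torus action is superheavy. What we add is the choice of a single sequence of Hamiltonians for which these ideas give the theorem at chain level.

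Among later works, Albers--Kang \cite{ak2} compute the Rabinowitz Floer homology of all the circle subbundles by a Gysin sequence. Gironella--Zhang \cite{gz} bound leaf-wise intersections of regular coisotropics using quilted Floer homology. We use neither result, and we do not address the conjecture in \cite{v} on non-monotone bundles.

\subsection{Outline of paper}
Section \ref{sec:floer} fixes conventions and records four elementary lemmas. Section \ref{sec:ham} defines the Hamiltonians, and Section \ref{sec:proof} proves Theorem \ref{thm:bundle}. Section \ref{sec:lag} proves Theorem \ref{thm:lag}.

\section{Floer theory and symplectic cohomology}\label{sec:floer}

Let $(E,\Omega)$ be closed or convex at infinity, with $c_1^{TE}=\kappa[\Omega]$ on $\pi_2(E)$ for some $\kappa>0$. Define Hamiltonian vector fields by $dH=\Omega(\cdot,X_H)$, and write $\phi_H^t$ for the flow.

If $E$ is open, it is a cone with symplectic form $d(\varrho\,\alpha_\infty)$ outside a compact set, where $\alpha_\infty$ is a contact form and $\varrho$ is the radial coordinate. A Hamiltonian has \emph{slope} $\tau$ if it equals $\tau\varrho+\mathrm{const}$ outside a compact set. We call $H:S^1\times E\to\RR$ \emph{admissible} if its one-periodic orbits are non-degenerate and, when $E$ is open, it has a positive slope that is not a Reeb period of $\alpha_\infty$. Such an $H$ has finitely many one-periodic orbits.

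We recall the standard definitions \cite{salamon,ritter}. The complex $CF^*(H)$ is spanned over the Novikov field by the contractible one-periodic orbits of $H$. Let $H$ and $H'$ be admissible, with the slope of $H'$ at least that of $H$. Choose a generic homotopy $H^s$, equal to $H'$ for $s\ll0$ and to $H$ for $s\gg0$, whose slope is non-increasing in $s$. The \emph{continuation map} $CF^*(H)\to CF^*(H')$ sends $x$ to a combination of orbits $y$. The coefficient of $y$ is a weighted count of the index-zero solutions $u:\RR\times S^1\to E$ of
\begin{equation}\label{eq:floer}
\partial_su+J(\partial_tu-X_{H^s})=0,\qquad u(-\infty,\cdot)=y,\quad u(+\infty,\cdot)=x,
\end{equation}
where $J$ is a family of $\Omega$-compatible almost complex structures. On cohomology these maps are independent of choices and compatible with composition. Their direct limit is $SH^*(E)$.

An orbit $x$ with a capping disk $\tilde x$ has an action
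\[
\cA_H(\tilde x)=-\int\tilde x^*\Omega+\int_0^1H_t(x(t))\,dt
\]
and a Conley--Zehnder index $\CZ(\tilde x)$. We normalize the index so that multiplying a symplectic path by the loop $e^{2\pi it}\oplus\id$ adds $2$. Attaching a sphere $S$ to $\tilde x$ adds $-\Omega(S)$ to the action and $2c_1^{TE}(S)$ to the index. Hence the \emph{corrected action}
\[
\cB_H(x)=\cA_H(\tilde x)+\frac{1}{2\kappa}\CZ(\tilde x)
\]
does not depend on the capping.

\begin{lemma}\label{lem:zero}
Let $H$ and $H'$ be as above. Suppose that
\[
\cB_{H'}(y)-\cB_H(x)<\int_0^1\inf_E(H'_t-H_t)\,dt
\]
for all contractible orbits $x$ of $H$ and $y$ of $H'$. Then the continuation map $HF^*(H)\to HF^*(H')$ is zero.
\end{lemma}

\begin{proof}
Take $H^s=H+\beta(s)(H'-H)$, where $\beta$ decreases from $1$ to $0$. Let $u$ be an index-zero solution of \eqref{eq:floer}. Choose a capping $\tilde y$ and set $\tilde x=\tilde y\#u$, so that $\CZ(\tilde x)=\CZ(\tilde y)$. The energy identity gives
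\begin{align*}
0\le\iint|\partial_su|^2\,ds\,dt
&=\cA_{H'}(\tilde y)-\cA_H(\tilde x)+\iint\beta'(s)\,(H'_t-H_t)(u)\,ds\,dt\\
&\le\cB_{H'}(y)-\cB_H(x)-\int_0^1\inf_E(H'_t-H_t)\,dt<0.
\end{align*}
So there is nothing to count. Since the last inequality is strict and there are finitely many orbits, this remains true after a small compactly supported perturbation of $H^s$.
\end{proof}

\subsection{Negative line bundles}\label{sub:bundles}

Let $\pp:E\to M$ be as in Theorem \ref{thm:bundle}, and put $\kappa=c-k$. Choose a Hermitian metric and a Hermitian connection whose angular form $\theta$ has integral one around each fiber circle and satisfies $d\theta=k\,\pp^*\omega$. Set
\[
\mu=k\pi r^2,\qquad \Omega=\pp^*\omega+d(\mu\theta)=(1+k\mu)\,\pp^*\omega+d\mu\wedge\theta.
\]
Then $c_1^{TE}=\pp^*(c_1^{TM}+c_1^E)=\kappa[\Omega]$. The flow of $\mu$ is the rotation $R_t$ given by multiplication by $e^{2\pi it}$, and the disk $\{\mu\le a\}$ in a fiber has area $a$. The characteristics of the level sets of $\mu$ are the fiber circles. The hypersurface in Theorem \ref{thm:bundle} is
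\[
\Sigma=\{\mu=1/\kappa\}.
\]
Off the zero section, $\Omega=d(\varrho\,\theta)$ with $\varrho=\mu+1/k$, so the allowed slopes are the positive non-integers. For such $\tau$, all one-periodic orbits of $\tau\mu$ are constant. Thus nothing is lost in $SH^*(E)$ by using only contractible orbits.

\begin{remark}\label{rem:radius}
Invariantly, $\Sigma$ is the circle subbundle whose fibers enclose area $1/\kappa$. It is also the critical level in \cite{ak2}. The computations in \cite{v} use $k\pi r^2$ as the generator of $R_t$, as we do. The formula for $\Omega$ displayed there, read literally, would make $\pi r^2$ the generator instead. The two conventions agree for $k=1$, and otherwise differ by a constant rescaling of the metric.

The literal reading cannot be the intended one. It would put leaf-wise intersection points on the subbundle enclosing area $1/(k\kappa)$. Applying this with $\lambda\omega$ in place of $\omega$ and rescaling, we would get them on the subbundle enclosing area $\lambda/(k\kappa)$, for every $\lambda>0$. Letting $\lambda\to0$, every compactly supported Hamiltonian diffeomorphism would fix a point of the zero section. This fails for the short-time flow of a function with no critical point on the zero section.
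\end{remark}

\subsection{Leaf-wise intersections in Floer theory}

Return to a general $E$, and let $(\Sigma,\alpha)$ be a compact hypersurface of contact type. A \emph{collar} is a compact neighborhood $U=I\times\Sigma$ on which $\Omega=d(e^z\alpha)$, where $I\subset\RR_z$ is an interval around $0$. Its \emph{leaves} are the characteristics of the slices $\{z\}\times\Sigma$. A leaf-wise intersection point \emph{in $U$} is one on any of these slices. Fix a compactly supported Hamiltonian, with time-one map $\phi$.

\begin{lemma}\label{lem:collar}
If $\Sigma$ is Zoll and $\phi$ has no leaf-wise intersection point on $\Sigma$, then it has none in some collar.
\end{lemma}

\begin{proof}
The leaves of a collar are the orbits of a circle action. Otherwise, then, there are points $p_i$ approaching $\Sigma$ and elements $t_i\in S^1$ with $\phi(p_i)=t_i\cdot p_i$. A subsequence of $(p_i,t_i)$ converges, and the limit gives a leaf-wise intersection point on $\Sigma$.
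\end{proof}

The next lemma is the usual perturbation to a non-degenerate Hamiltonian.

\begin{lemma}\label{lem:generic}
Suppose that $\phi$ has no leaf-wise intersection point in a collar $U$. Let $h:E\to\RR$ be a function whose time-one map takes each leaf of $U$ onto itself. If $E$ is open, assume that $h$ has a positive slope that is not a Reeb period. Then there is a compactly supported $K$, vanishing for $t\in[0,\frac12]$, such that $H=h+K$ is admissible and $\phi_H^1$ has no leaf-wise intersection point in $U$.
\end{lemma}

\begin{proof}
The map $\psi_0=\phi_h^1\phi$ has no leaf-wise intersection point in $U$. Its fixed point set $Z$ is therefore disjoint from $U$, and it is compact by the assumption on the slope. Choose functions $f_1,\dots,f_N$, compactly supported in $E\setminus U$, whose Hamiltonian vector fields span $TE$ along $Z$. Let $\eta_b$ be the time-one map of $\sum b_if_i$. For $b$ near $0\in\RR^N$, the map $(b,p)\mapsto(p,\psi_0\eta_b(p))$ is transverse to the diagonal. By Sard's theorem, there is a $b$ for which all fixed points of $\psi_0\eta_b$ are non-degenerate. This map equals $\psi_0$ on $U$.

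Generate $\phi\eta_b$ by a Hamiltonian $F$ with compact support in $(\frac12,1)\times E$, and put $K_t=F_t\circ\phi_h^{-t}$. The flow of $h+K$ is $\phi_h^t\phi_F^t$, with time-one map $\psi_0\eta_b$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\psi$ be a diffeomorphism with no leaf-wise intersection point in a collar $U$. Let $g$ be a diffeomorphism that preserves each leaf of $U$ and is the identity outside $U$. Then $\psi g$ and $\psi$ have the same fixed points. These lie outside $U$, where the two maps agree.
\end{lemma}

\begin{proof}
If $p\in U$ and $\psi(g(p))=p$, then $g(p)$ is a leaf-wise intersection point of $\psi$. So $\psi g$ has no fixed point in $U$, and neither does $\psi$.
\end{proof}

For the rest of the paper, fix a smooth function $\rho:S^1\to[0,\infty)$ with support in $(0,\frac12)$ and integral one.

\section{Auxiliary Hamiltonians}\label{sec:ham}

Let $E$ be the line bundle of Subsection \ref{sub:bundles}. Assume that $\phi$ has no leaf-wise intersection point on $\Sigma=\{\mu=1/\kappa\}$. By Lemma \ref{lem:collar}, it has none in
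\[
U=\{|\mu-1/\kappa|\le\delta\}
\]
for some $0<\delta<1/\kappa$. Fix a positive non-integer $\tau$. Lemma \ref{lem:generic}, applied to $h=\tau\mu$, gives an admissible Hamiltonian
\[
H=\tau\mu+K
\]
whose time-one map $\psi$ has no leaf-wise intersection point in $U$. Choose a disk bundle $D=\{\mu\le A\}$ whose interior contains $U$ and the support of $K$. Every fixed point of $\psi$ lies in the interior of $D$, because $\psi=R_\tau$ elsewhere.

Choose a smooth, \emph{strictly positive} function $v:[0,\infty)\to\RR$ with
\[
v(a)=|a-1/\kappa|\qquad\text{whenever }|a-1/\kappa|\ge\delta.
\]
The time-one map $g$ of $v(\mu)$ rotates each fiber circle through $v'(\mu)$ turns. It preserves the leaves of $U$. Outside $U$ we have $v'=\pm1$, so $g$ is the identity there.

We will add $n\rho(t)v(\mu)$ to $H$, with a cut-off that keeps the slope at infinity independent of time. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,A]$ and to $1$ on $[A+1,\infty)$. For integers $n\ge0$, define
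\[
H_n=H+nG,\qquad G_t=\Big(\big(1-\chi(\mu)\big)\rho(t)+\chi(\mu)\Big)v(\mu).
\]
Thus $G_t=\rho(t)v(\mu)$ on $D$, the time average of $G$ is $v(\mu)$ everywhere, and $H_n$ has slope $\tau+n$. Moreover,
\begin{equation}\label{eq:gap}
\int_0^1\inf_EG_t\,dt\ \ge\ \epsilon:=(\min v)\int_0^1\min(\rho(t),1)\,dt\ >\ 0.
\end{equation}

\section{Proof of Theorem \ref{thm:bundle}}\label{sec:proof}

\begin{lemma}\label{lem:same}
Each $H_n$ is admissible. There is a bijection $x\mapsto x_n$ from the contractible one-periodic orbits of $H$ to those of $H_n$, and
\[
\cB_{H_n}(x_n)=\cB_H(x).
\]
\end{lemma}

\begin{proof}
We first check that $\phi_{H_n}^1=\psi g^n$. All the flows preserve $D$. On $D$, the Hamiltonian $H_n$ equals $\tau\mu+n\rho(t)v(\mu)$ for $t\le\frac12$ and equals $H$ for $t\ge\frac12$. Hence $\phi_{H_n}^{1/2}=R_{\tau/2}\,g^n=\phi_H^{1/2}g^n$, and the claim follows on $D$. Outside $D$, the Hamiltonian $H_n$ depends only on $t$ and $\mu$, and its time average is $\tau\mu+nv(\mu)$. Its time-one map there is $R_\tau g^n=\psi g^n$.

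By Lemma \ref{lem:fixed}, $\phi_{H_n}^1$ has the same fixed points as $\psi$ and agrees with $\psi$ near them. So $H_n$ is admissible. Let $p\in D\setminus U$ be a fixed point, and let $x$ and $x_n$ be the orbits of $H$ and $H_n$ starting at $p$. Put $a=\mu(p)$. Put $m=n$ if $a>1/\kappa$, and $m=-n$ if $a<1/\kappa$. Near the level $\{\mu=a\}$ we have $nv(\mu)=m(\mu-1/\kappa)$. So near $p$,
\[
\phi_{H_n}^t=R_{m\int_0^t\rho}\circ\phi_H^t\qquad\text{for all }t\in[0,1].
\]
In other words, $x_n$ makes $m$ more turns than $x$ around the fiber circle through $p$ during $[0,\frac12]$, and the two orbits agree during $[\frac12,1]$. One is contractible exactly when the other is. Given a capping $\tilde x$, we cap $x_n$ by adding $m$ copies of the fiber disk $\{\mu\le a\}$, which is a point if $a=0$.

The area of the capping increases by $ma$, and the integral of the Hamiltonian increases by $m(a-1/\kappa)$. Therefore
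\[
\cA_{H_n}(\tilde x_n)=\cA_H(\tilde x)-ma+m(a-1/\kappa)=\cA_H(\tilde x)-m/\kappa.
\]
Along the fiber through $p$, the splitting into vertical and horizontal vectors identifies $TE$ with $\CC\oplus T_{\pp(p)}M$. After rescaling the second summand by $\sqrt{1+k\mu}$, this is a symplectic trivialization in which $dR_t=e^{2\pi it}\oplus\id$. So the linearized flow along $\tilde x_n$ is the one along $\tilde x$ multiplied by the loop $e^{2\pi im\int_0^t\rho}\oplus\id$, and
\[
\CZ(\tilde x_n)=\CZ(\tilde x)+2m.
\]
The corrected action changes by $-m/\kappa+2m/(2\kappa)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Suppose that $\phi$ has no leaf-wise intersection point on $\Sigma$, and construct $H$ and $H_n$ as in Section \ref{sec:ham}. Since $H$ has finitely many orbits, Lemma \ref{lem:same} gives a constant $C$, independent of $n$, such that
\[
\cB_{H_n}(y)-\cB_H(x)\le C
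\]
for all contractible orbits $x$ of $H$ and $y$ of $H_n$. By \eqref{eq:gap},
\[
\int_0^1\inf_E\big((H_n)_t-H_t\big)\,dt\ge n\epsilon.
\]
Once $n\epsilon>C$, Lemma \ref{lem:zero} shows that $HF^*(H)\to HF^*(H_n)$ is zero. The natural map $HF^*(H)\to SH^*(E)$ factors through it, and so is zero too.

The slope $\tau$ of $H$ was an arbitrary positive non-integer, and each class in $SH^*(E)$ comes from $HF^*(H)$ when $\tau$ is large enough. Hence $SH^*(E)=0$, contrary to hypothesis.
\end{proof}

\section{Leaf-wise intersection points from Lagrangians}\label{sec:lag}

\subsection{Lagrangian quantum cohomology}

Theorem \ref{thm:lag} uses one more standard tool, which we quote. Let $L$ be a closed monotone Lagrangian, with minimal Maslov number at least two as usual, and with a local system $\gamma$. The cohomology $HF^*(L,\gamma)$ is a unital ring, computed by the pearl complex of a Morse function $f$ on $L$. For each admissible $H$ there is a \emph{closed-open map}
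\[
HF^*(H)\to HF^*(L,\gamma)
\]
with the following two properties.
\begin{enumerate}
\item It is defined by a weighted count of rigid configurations joining an orbit $x$ to a critical point $y$ of $f$. A configuration consists of gradient lines of $f$, finitely many holomorphic disks with boundary on $L$, and one half-cylinder $u:[0,\infty)\times S^1\to E$ satisfying
\[
\partial_su+J(\partial_tu-X_H)=0,\qquad u(0,\cdot)\subset L,\qquad u(+\infty,\cdot)=x.
\]
Close up $u$ to a disk $u\#(-\tilde x)$ using a capping $\tilde x$. Rigidity then prescribes the total Maslov index of all the disks in terms of $\dim L$, $\CZ(\tilde x)$ and the Morse index of $y$.
\item Its composition with the Piunikhin--Salamon--Schwarz map $QH^*(E)\to HF^*(H)$ takes the unit to the unit.
\end{enumerate}
The construction is due to Albers \cite{albers} and Biran--Cornea \cite{bc1,bc2}. A local system changes only the weights, and a convex end is handled by the maximum principle; see \cite{rs,v-rab} for closed-open maps in that setting.

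\subsection{Proof of Theorem \ref{thm:lag}}

\begin{proof}
By Lemma \ref{lem:collar}, it suffices to show that $\phi$ has a leaf-wise intersection point in every collar $U$. Suppose that it has none in $U$. Apply Lemma \ref{lem:generic} with a function $h$ that vanishes near $U$. We obtain an admissible $H=h+K$ whose time-one map $\psi$ has no leaf-wise intersection point in $U$.

Let $w$ be a function of the collar coordinate $z$, supported in the interior of $U$, with $w=-1$ on $\Sigma$. Its time-one map $g$ preserves the leaves of $U$. Set
\[
H_n=H+n\rho(t)w.
\]
For $t\le\frac12$ we have $H=h$, and the supports of $h$ and $w$ are disjoint. So $\phi_{H_n}^1=\psi g^n$. By Lemma \ref{lem:fixed}, every one-periodic orbit of $H_n$ starts outside $U$, and it then stays outside $U$ until time $\frac12$. Thus $H_n$ is admissible and has the same orbits as $H$, with the same actions and indices. Fix a capping $\tilde x$ of each of the finitely many contractible ones.

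Consider a configuration counted by the closed-open map of $H_n$. By property 1, its total Maslov index is bounded independently of $n$. By monotonicity, its total area is at most a constant $C$ independent of $n$. Holomorphic disks have non-negative area, so the disk $B=u\#(-\tilde x)$ satisfies $\Omega(B)\le C$. Since $w=-1$ on $L$, the energy identity gives
\begin{align*}
0\le\iint|\partial_su|^2\,ds\,dt
&=\Omega(B)-\cA_H(\tilde x)+\int_0^1(H_n)_t(u(0,t))\,dt\\
&\le C-\cA_H(\tilde x)+\int_0^1\max_LH_t\,dt-n.
\end{align*}
For large $n$ this is impossible, so the closed-open map of $H_n$ is zero. By property 2, the unit of $HF^*(L,\gamma)$ is zero. Hence $HF^*(L,\gamma)=0$, contrary to hypothesis.
\end{proof}

\end{document}
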